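# A short proof of the Musat–Rørdam theorem on entanglement in C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musat and Rørdam proved that the minimal and maximal Namioka–Phelps tensor products of the state spaces of two unital C\*-algebras agree exactly when one algebra is commutative, and that entangled states and entangled positive elements exist in all other cases. We give a short proof of their full theorem. The main step is to apply Kadison's inequality to the partial transpose of $a\otimes b+c\otimes d$. The defect in the inequality is a tensor product of two commutators, and it changes sign with $a$. No reduction to matrix algebras and no irreducible representations are needed.

## 1. Introduction

### The theorem

Let $A$ and $B$ be nonzero unital C\*-algebras, with state spaces $S(A)$ and $S(B)$. Write $A\odot B$, $A\otimes B$ and $A\otimes_{\max}B$ for their algebraic, minimal and maximal tensor products. Let $A^+\odot B^+$ be the cone of finite sums of tensors $a\otimes b$ with $a,b\ge0$. Its closures in the two completions are denoted by $A^+\otimes B^+$ and $A^+\otimes_{\max}B^+$. Put
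$$W=\{w\in(A\odot B)_{\rm sa}:(f\otimes g)(w)\ge0\ \text{ for all } f\in S(A),\ g\in S(B)\}.$$

The space of continuous real affine functions on $S(A)$ is $A_{\rm sa}$. The minimal and maximal tensor products of Namioka and Phelps [NP] are therefore
$$S(A)\otimes_*S(B)=\{\omega:\omega(1)=1,\ \omega\ge0\text{ on }W\},$$
$$S(A)\otimes^*S(B)=\{\omega:\omega(1)=1,\ \omega\ge0\text{ on }A^+\odot B^+\}.$$
Here $\omega$ ranges over the hermitian linear functionals on $A\odot B$, with the topology of pointwise convergence.

Let $S_*(A\otimes B)$ be the weak\*-closed convex hull of the product states on $A\otimes B$. Identifying states with their restrictions to $A\odot B$, we have
$$S(A)\otimes_*S(B)=S_*(A\otimes B)\subseteq S(A\otimes B)\subseteq S(A\otimes_{\max}B)\subseteq S(A)\otimes^*S(B).\tag{1}$$
Only the inclusion of the first set in the second needs comment. If a unital hermitian $\omega$ lies outside the compact convex set $S_*(A\otimes B)$, then Hahn–Banach gives $w\in(A\odot B)_{\rm sa}$ and $\lambda\in\mathbb R$ with $\omega(w)<\lambda\le(f\otimes g)(w)$ for all states $f,g$. Thus $\omega$ is negative at $w-\lambda1\in W$.

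**Theorem** (Musat–Rørdam [MR, Theorem 3.20]).

**(i)** $S(A)$ is a Choquet simplex if and only if $A$ is commutative.

**(ii)** If $A$ or $B$ is commutative, all the sets in (1) are equal.

**(iii)** If neither is commutative, then
$$S_*(A\otimes B)\subsetneq S(A\otimes B)\qquad\text{and}\qquad S(A\otimes_{\max}B)\subsetneq S(A)\otimes^*S(B).$$

**(iv)** The following are equivalent: $A$ or $B$ is commutative; $A^+\otimes B^+=(A\otimes B)^+$; $A^+\otimes_{\max}B^+=(A\otimes_{\max}B)^+$.

In particular, $S(A)\otimes_*S(B)=S(A)\otimes^*S(B)$ if and only if one factor is a Choquet simplex. This is Barker's conjecture for state spaces of C\*-algebras. For finite-dimensional convex sets, the conjecture was proved by Aubrun, Lami, Palazuelos and Plávala [ALPP].

### Earlier proofs

Part (i) is classical. So is the first strict inclusion in (iii): see Takesaki [T, Theorem IV.4.14], and Raggio [R] for von Neumann algebras. Fritz [F, Proposition 4.8] proves that inclusion using irreducible representations and Milman's converse to the Krein–Milman theorem.

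The only proof of the whole theorem that I know is the one in [MR]. It obtains the second strict inclusion in (iii), and the hard direction of (iv), in four steps.

1. Glimm's lemma, proved using Kadison transitivity and the projectivity of the cone over $M_n$, gives nuclear subalgebras with matrix quotients.
2. Matrix examples are lifted to these subalgebras.
3. Nuclearity and Arveson's extension theorem give approximate conditional expectations, which show that entanglement persists in the larger algebras.
4. An extension theorem for ordered spaces gives the required functional.

Parts (i) and (ii) are then deduced using the Namioka–Phelps theorem on simplexes.

Rahaman and Wasilewski [RW] subsequently computed the radius of the largest ball of separable elements around $1\in A\otimes B$. Their result implies the hard direction of (iv) for the minimal norm. They use biduals, a Horodecki criterion for nuclear algebras, and estimates of completely bounded norms.

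### What is new

The contribution here is the proof. The four steps above, and the separate argument for entangled states, are replaced by one identity for the partial transpose $\Gamma$:
$$\Gamma(h^2)-\Gamma(h)^2=[a,c]\otimes[b,d]^t,\qquad h=a\otimes b+c\otimes d.$$
The argument works in arbitrary faithful representations and with arbitrary non-commuting self-adjoint pairs. It does not assume the matrix case.

The ingredients have earlier sources. Testing separability by partial transposition is due to Peres [P]. A product of commutators appears in Landau's computation of the square of a Bell operator [L]. Werner and Wolf [WW] combined its change of sign under $\Gamma$ with the scalar variance inequality to show that states with positive partial transpose satisfy Bell inequalities. Verch and Werner [VW] extended this to C\*-algebras. The step that is new, to my knowledge, is to use Kadison's *operator* inequality [K] instead, which forces the product of commutators to vanish.

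We also prove (i) and (ii) directly, by arguments of a standard kind, so the Namioka–Phelps theorem is not needed. We use only first facts about C\*-algebras and their tensor products, together with the Hahn–Banach, Krein–Milman and Riesz representation theorems.

## 2. The partial transpose

We need Kadison's inequality on an algebra that may not be closed, so we include a proof.

**Lemma 1** (Kadison). *Let $D$ be a unital \*-algebra of bounded operators on a Hilbert space. Let $\Phi:D\to\mathcal B(L)$ be a unital linear map that sends the positive operators in $D$ to positive operators. Then $\Phi(h^2)\ge\Phi(h)^2$ for every self-adjoint $h\in D$.*

*Proof.* After scaling $h$ and adding a real scalar, we may assume that $0\le h\le1$. The positive operators $p_j=\binom nj h^j(1-h)^{n-j}$, for $0\le j\le n$, satisfy Bernstein's identities
$$\sum_jp_j=1,\qquad\sum_j\tfrac jn\,p_j=h,\qquad\sum_j\big(\tfrac jn\big)^2p_j=h^2+\tfrac1n(h-h^2).$$
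With $k=\Phi(h)=k^*$, it follows that
$$0\le\sum_j\big(\tfrac jn-k\big)\Phi(p_j)\big(\tfrac jn-k\big)=\Phi(h^2)-k^2+\tfrac1n\Phi(h-h^2).\tag{2}$$
Let $n\to\infty$. ∎

Represent $A\subseteq\mathcal B(H)$ and $B\subseteq\mathcal B(K)$ faithfully and unitally. Then $A\otimes B$ is the norm closure of $A\odot B$ in $\mathcal B(H\otimes K)$.

Fix an orthonormal basis $(e_i)$ of $K$, and define the transpose by $\langle b^te_i,e_j\rangle=\langle be_j,e_i\rangle$. It is a linear isometry of $\mathcal B(K)$ that reverses products and preserves the unit, adjoints and positivity. The *partial transpose* is the unital, adjoint-preserving linear map on $\mathcal B(H)\odot\mathcal B(K)$ given by
$$\Gamma(a\otimes b)=a\otimes b^t.$$

**Lemma 2.** *If neither $A$ nor $B$ is commutative, there is a positive operator $u\in A\odot B$ such that $\Gamma(u)$ is not positive.*

*Proof.* Choose self-adjoint $a,c\in A$ and $b,d\in B$ with $[a,c]\ne0$ and $[b,d]\ne0$. Put $h=a\otimes b+c\otimes d$. In $\Gamma(h^2)-\Gamma(h)^2$ the square terms cancel, leaving
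$$\begin{aligned}\Gamma(h^2)-\Gamma(h)^2&=ac\otimes(bd)^t+ca\otimes(db)^t-ac\otimes(db)^t-ca\otimes(bd)^t\\&=[a,c]\otimes[b,d]^t.\end{aligned}\tag{3}$$
Suppose that $\Gamma$ preserves positivity on $A\odot B$. By Lemma 1, the operator (3) is positive. Replacing $a$ by $-a$ shows that its negative is positive too. Hence it is zero, although both of its tensor factors are nonzero. This is a contradiction. ∎

## 3. Two non-commutative factors

Assume that neither algebra is commutative. We prove (iii) and show that both equalities in (iv) fail.

**The second inclusion in (iii), and the cones.** Take $u$ from Lemma 2. Since $\Gamma(u)$ is self-adjoint and not positive, there is a unit vector $\zeta$ with $\langle\Gamma(u)\zeta,\zeta\rangle<0$. By density, we may take $\zeta$ to be a finite sum $\sum_i\xi_i\otimes e_i$. For $x\in A\odot B$, define
$$\omega(x)=\langle\Gamma(x)\zeta,\zeta\rangle=\sum_{i,j}\big\langle x(\xi_i\otimes e_j),\,\xi_j\otimes e_i\big\rangle.\tag{4}$$
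The two expressions agree on elementary tensors by the definition of the transpose.

The first expression shows that $\omega(1)=1$ and that $\omega\ge0$ on $A^+\odot B^+$. Thus $\omega\in S(A)\otimes^*S(B)$. The second shows that $\omega$ is continuous for the minimal norm, and hence for the maximal norm.

Since $\omega(u)<0$, any $z\in A\odot B$ close enough to $u^{1/2}$ in $A\otimes B$ satisfies
$$\omega(z^*z)<0.$$
But $z^*z$ is positive in both completions. Therefore $\omega\notin S(A\otimes_{\max}B)$. Moreover, $\omega$ is nonnegative on both closed cones $A^+\otimes B^+$ and $A^+\otimes_{\max}B^+$, so $z^*z$ belongs to neither.

**The first inclusion in (iii).** Apply Lemma 2 to $A$ and the non-commutative C\*-algebra $B^t=\{b^t:b\in B\}$. This gives a positive operator $v\in A\odot B^t$ such that the self-adjoint element $w=\Gamma(v)\in A\odot B$ is not positive.

For $g\in S(B)$, the formula $g^t(b^t)=g(b)$ defines a state on $B^t$. Hence, for every $f\in S(A)$,
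$$(f\otimes g)(w)=(f\otimes g^t)(v)\ge0.$$
So every state in $S_*(A\otimes B)$ is nonnegative at $w$, whereas some vector state of $A\otimes B$ is negative at $w$. ∎

## 4. A commutative factor

We prove (ii) and the remaining implications in (iv) by the usual partition-of-unity argument. By symmetry, assume that $A=C(X)$ with $X$ compact Hausdorff.

Let $\omega$ be any linear functional on $A\odot B$ that is nonnegative on $A^+\odot B^+$. Given a finite set $F\subseteq A$ and $\varepsilon>0$, choose a finite partition of unity $(q_j)$ and points $x_j\in X$ such that
$$\Big\|a-\sum_ja(x_j)q_j\Big\|<\varepsilon\qquad(a\in F).$$
The functionals $g_j=\omega(q_j\otimes\cdot\,)$ on $B$ are positive, and $\sum_jg_j(1)=\omega(1)$. Put $\omega_{F,\varepsilon}=\sum_j\delta_{x_j}\otimes g_j$, where $\delta_x$ is evaluation at $x$.

For each $b\in B$, the functional $\omega(\,\cdot\otimes b)$ is a linear combination of positive functionals on $A$, so it is bounded. Consequently, as $F$ increases and $\varepsilon\to0$,
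$$\omega_{F,\varepsilon}(a\otimes b)=\omega\Big(\sum_ja(x_j)q_j\otimes b\Big)\longrightarrow\omega(a\otimes b).\tag{5}$$

If $\omega\in S(A)\otimes^*S(B)$, each $\omega_{F,\varepsilon}$ is a convex combination of product states. By (5), $\omega\in S_*(A\otimes B)$. This proves (ii).

Now let $D$ be either completion, and let $\omega$ be a bounded hermitian functional on $D$ that is nonnegative on $A^+\odot B^+$. By (5), $\omega(z^*z)\ge0$ for all $z\in A\odot B$. By continuity, $\omega\ge0$ on $D^+$. Hahn–Banach separation now shows that $A^+\odot B^+$ is dense in $D^+$. This completes (iv). ∎

## 5. Simplexes

It remains to prove (i). By definition, $S(A)$ is a Choquet simplex when its real linear span, ordered by the cone of positive functionals, is a lattice. If $A=C(X)$, this span is the lattice of real Radon measures on $X$.

Conversely, suppose that the span is a lattice. Let $f$ be a pure state and let $u\in A$ be a unitary with $\|u-1\|\le\frac12$. Define
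$$g(a)=f(u^*au),\qquad r(a)=f\big((u-1)^*a(u-1)\big).$$
Then $g$ is a pure state, $r$ is positive, and $r(1)\le\frac14$. For $a\ge0$,
$$2a+2(u-1)^*a(u-1)-u^*au=(2-u)^*a(2-u)\ge0.$$
Thus $\frac12g-r\le f$. Clearly also $\frac12g-r\le g$. The positive functional $m=f\wedge g$ therefore satisfies $m(1)\ge\frac12-\frac14>0$.

A positive functional dominated by a pure state is a multiple of that state, by extremality. Hence $m=m(1)f=m(1)g$, and so $f=g$.

Pure states separate the points of $A$, so $u^*au=a$ for all $a\in A$. Taking $u=e^{ish}$, with $h$ self-adjoint and $s$ small and real, and differentiating at $s=0$ gives $ah=ha$. Thus $A$ is commutative. This completes the proof of the theorem. ∎

## 6. Remarks

**Explicit entangled elements.** In Lemma 2, take $a,b,c,d$ of norm at most $\frac12$, and choose the sign of $a$ so that (3) is not positive. Then $h=\frac12+a\otimes b+c\otimes d$ satisfies $0\le h\le1$ in both completions. The equality in (2) holds for $\Phi=\Gamma$, and its right side fails to be positive for all large $n$. So, for every large $n$, one of the positive elements
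$$h^j(1-h)^{n-j},\qquad0\le j\le n,$$
has a partial transpose that is not positive. A functional of the form (4) separates this element from the closure of $A^+\odot B^+$ in both completions.

**Scope.** The papers [MR] and [RW] also contain quantitative results in terms of the dimensions of irreducible representations, and [MR] treats trace simplexes. Those results are separate from the theorem above and are not reproved here.

## References

[ALPP] G. Aubrun, L. Lami, C. Palazuelos and M. Plávala, *Entangleability of cones*, Geom. Funct. Anal. 31 (2021), 181–205.

[F] T. Fritz, *Operator system structures on the unital direct sum of C\*-algebras*, arXiv:1011.1247.

[K] R. V. Kadison, *A generalized Schwarz inequality and algebraic invariants for operator algebras*, Ann. of Math. 56 (1952), 494–503.

[L] L. J. Landau, *On the violation of Bell's inequality in quantum theory*, Phys. Lett. A 120 (1987), 54–56.

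[MR] M. Musat and M. Rørdam, *Entanglement in C\*-algebras: tensor products of state spaces*, arXiv:2512.10410, revised version.

[NP] I. Namioka and R. R. Phelps, *Tensor products of compact convex sets*, Pacific J. Math. 31 (1969), 469–480.

[P] A. Peres, *Separability criterion for density matrices*, Phys. Rev. Lett. 77 (1996), 1413–1415.

[R] G. A. Raggio, *A remark on Bell's inequality and decomposable normal states*, Lett. Math. Phys. 15 (1988), 27–29.

[RW] M. Rahaman and M. Wasilewski, *Separable neighbourhood of identity in C\*-algebras*, arXiv:2603.29556.

[T] M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.

[VW] R. Verch and R. F. Werner, *Distillability and positivity of partial transposes in general quantum field systems*, arXiv:quant-ph/0403089.

[WW] R. F. Werner and M. M. Wolf, *Bell's inequalities for states with positive partial transpose*, arXiv:quant-ph/9910063.
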